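# Four Lectures on Consistently Propagating Rotons in Poincaré Gauge Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorentz connection of Poincaré gauge theory can carry six massive particles ("rotons"), with spin and parity $0^\pm,1^\pm,2^\pm$. Lagrangians depending only on torsion and curvature were known to keep the correct number of degrees of freedom at the nonlinear level for $0^\pm$ and, in the absence of spin sources, for $2^+$. We settle the three remaining cases. For $1^+$ and $1^-$ we construct analytic lagrangians, without multipliers, that are exactly equivalent to Einstein–Proca theory near the vacuum. For $2^-$ we construct one that is equivalent to ghost-free bigravity. Hence each of the six rotons can propagate consistently. For $1^+$ and $2^+$ we also give lagrangians that remain consistent when Dirac fields are minimally coupled to the connection. The results are collected in a table in Section 4.4.

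## Lecture 1: The Roton Problem

### 1.1 Gauge Field Lagrangians and Their Particles

Hehl [1] showed that local Poincaré invariance reduces the general first-order gauge field lagrangian to a function $V(T,R)$ of torsion and curvature. He postulated that the Lorentz connection propagates, called its quanta rotons, and proposed a quadratic $V$ for them. The quadratic lagrangians whose free particles are neither ghosts nor tachyons were later listed in [2,3].

A healthy free spectrum is not enough, because interactions may destroy the constraints that remove the unwanted modes. We call a theory *consistent* if two conditions hold:

- Its linearization about Minkowski space has no ghosts or tachyons.
- Near that vacuum, the full theory has the same number of degrees of freedom as its linearization.

Which rotons occur in a consistent theory?

### 1.2 Earlier Work

Yo and Nester found consistent quadratic lagrangians for $0^+$ and $0^-$ [4]. For higher spin the quadratic models examined have failed [5,6]. In the $2^+$ model, for example, five degrees of freedom become nine [7].

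Aoki [8] overcame this for $2^+$ with a non-polynomial $V$ that is equivalent to bigravity in vacuum. He noted that minimally coupled fermions would see the tetrad of one metric and the connection of the other. The known ghost-freedom proofs do not cover such a coupling.

For spin one, Barker and Zell [9] obtained Einstein–Proca theory by adding Lagrange multipliers that set parts of the torsion to zero. This leaves the class $V(T,R)$. Bahamonde and Gigante Valcarcel [10] removed instabilities by cubic terms, in an analysis of the vector and axial sectors of torsion. We know of no consistent $V(T,R)$ for $1^+$, $1^-$ or $2^-$.

### 1.3 Statement of the Results

Every lagrangian below is parity invariant and analytic on a Lorentz-invariant neighborhood of $T=R=0$. It contains no field besides tetrad and connection, and the roton mass $m>0$ is arbitrary. Matter is called *spinless* if its lagrangian does not contain the connection.

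**(A)** *For each of $1^+$ and $1^-$ there is a $V(T,R)$ equivalent to Einstein–Proca theory, in vacuum and with spinless matter.*

**(B)** *There is a $V(T,R)$ with a $1^+$ roton, sourced by spin, that has exactly $2+3$ gravitational degrees of freedom in the presence of minimally coupled Dirac fields.*

**(C)** *There is a $V(T,R)$ with a $2^+$ roton that, with minimally coupled Dirac fields, is equivalent to bigravity with all matter coupled to one metric. A $0^-$ roton may be added.*

**(D)** *There is a $V(T,R)$ with a $2^-$ roton that is equivalent to bigravity in vacuum.*

Together with [4], these show that *each of the six rotons propagates in some consistent Poincaré gauge theory*. The equivalences are exact on the neighborhood in question.

We give up one assumption of [1, Sect. 4.1], namely that the field momenta are linear in the field strengths. The field equations remain linear in second derivatives, as for any first-order lagrangian.

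### 1.4 Two Results Taken from the Literature

*Bigravity* [11–13]. Let $\sigma_n$ be the elementary symmetric polynomials of a matrix. Take two metrics $g,g'$ with positive Einstein terms and a potential that is a linear combination of the $\sigma_n(\sqrt{g^{-1}g'})$. Near a flat vacuum with positive Fierz–Pauli mass, this theory has $2+5$ degrees of freedom. The count persists when matter, bosonic or fermionic, is coupled to $g$ alone as in general relativity.

*The Briot–Bouquet theorem* [14]. Let $G(b,y)$ be holomorphic near $(0,y_0)$, with $G(0,y_0)=0$. If $\partial_yG(0,y_0)$ is not a positive integer, then $b\,y'=G(b,y)$ has a unique holomorphic solution with $y(0)=y_0$.

## Lecture 2: Prescribing the Rotational Momentum

### 2.1 Notation

We use signature $(-+++)$ and put $8\pi G=1$. The coframe $e^a$ has metric $g$, volume form $\mathrm{vol}$, and Levi-Civita connection $\omega$ with curvature $\mathring R$. The symbol $D$ always denotes the exterior covariant derivative of $\omega$. For the independent connection $\Gamma=\omega+K$,

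$$T^a=K^a{}_b\wedge e^b,\qquad R=\mathring R+DK+\tfrac12[K,K].\tag{2.1}$$

Thus $T$ and $K$ determine each other linearly. Products of forms are exterior products, $|\alpha|^2\mathrm{vol}=\alpha\wedge*\alpha$, and $\simeq$ means equality up to an exact form.

For forms with values in the Lorentz algebra put

$$X\cdot Y=\tfrac12X^{ab}\wedge Y_{ab},\qquad(\star X)^{ab}=\tfrac12\epsilon^{ab}{}_{cd}X^{cd}.$$

Then $X\cdot[Y,Z]=[X,Y]\cdot Z$ and $\star X\cdot\star Y=-X\cdot Y$.

At a point, the Lorentz-algebra-valued 1-forms and 3-forms make up dual 24-dimensional spaces $\mathcal K$ and $\mathcal Y$. We identify a symmetric map $C:\mathcal Y\to\mathcal K$ with the form $C(Y,Y')=(CY)\cdot Y'$. Under the full Lorentz group, each space splits into inequivalent tensor, vector and axial parts. By Schur's lemma, invariant bilinear forms are block diagonal in this splitting.

Dirac fields are classical, as in [1]. Their minimally coupled hermitian lagrangian is

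$$L_D=\mathring L_D+K\cdot\tau,\qquad \tau^{ab}=s\wedge e^a\wedge e^b.\tag{2.2}$$

Here $\mathring L_D$ contains only $\omega$, and the 1-form $s$ is a fixed multiple of the axial current. Hence $K\cdot\tau=-s\wedge K\cdot(e\wedge e)$, and only the axial torsion $K\cdot(e\wedge e)$ couples. For spinless matter $\tau=0$.

### 2.2 A Second Coframe

For any Lorentz-algebra-valued 2-form $\Pi$, partial integration of (2.1) gives

$$\Pi\cdot R\simeq\Pi\cdot\mathring R+K\cdot D\Pi+\tfrac12\Pi\cdot[K,K].\tag{2.3}$$

Let $f^a$ be any coframe, with Levi-Civita connection $\omega+\kappa$. Put $\Sigma(f)=\star(f\wedge f)$. Its Einstein lagrangian, half the curvature scalar times the volume form, is $E(f)=\Sigma(f)\cdot R(\omega+\kappa)$.

Define $P_f:\mathcal K\to\mathcal Y$ by $P_fK=-[K,\Sigma(f)]$. This map is symmetric, since $K'\cdot P_fK=-[K',K]\cdot\Sigma(f)$. It is invertible: this is the familiar fact that the second Einstein–Cartan equation determines the torsion.

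The form $\Sigma(f)$ is covariantly closed with respect to $\omega+\kappa$. Using this in (2.3), we find

$$D\Sigma(f)=P_f\kappa,\qquad E(f)\simeq\Sigma(f)\cdot\mathring R+\tfrac12\kappa\cdot P_f\kappa.\tag{2.4}$$

### 2.3 The Gauge Field Lagrangian

Let $\phi$ take values in a finite-dimensional representation of the Lorentz group. Choose three analytic, covariant functions of $\phi$ near $\phi=0$:

- a Lorentz-algebra-valued 2-form $\Pi(\phi)$;
- a symmetric map $C(\phi):\mathcal Y\to\mathcal K$, invertible at $\phi=0$;
- a scalar $U(\phi)$ with $U(0)=0$, $U'(0)=0$ and $U''(0)$ nondegenerate.

Put

$$W(T,R,\phi)=\Pi\cdot\big(R-\tfrac12[K,K]\big)-\tfrac12K\cdot C^{-1}K+U\,\mathrm{vol}.\tag{2.5}$$

*The equation $\partial W/\partial\phi=0$ has a unique small solution $\phi=\zeta(T,R)$, and*

$$V(T,R):=W\big(T,R,\zeta(T,R)\big)\tag{2.6}$$

*is an analytic invariant lagrangian. With matter $\mathring L_m+K\cdot\tau$, its field equations are equivalent to those of*

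$$L=\Pi\cdot\mathring R+\tfrac12C(Y+\tau,Y+\tau)+U\,\mathrm{vol}+\mathring L_m,\qquad Y:=D\Pi.\tag{2.7}$$

*The solutions correspond by $\phi=\zeta(T,R)$ and $K=C(Y+\tau)$, as long as $(T,R,\phi)$ is small in some frame at each point.*

The proof has two steps. At $T=R=0$ we have $W=U\,\mathrm{vol}$, so the analytic implicit function theorem gives $\zeta$ on a ball. Its Taylor series is the unique formal solution of a covariant equation, so each homogeneous term is covariant. The series therefore converges on the union of all Lorentz transforms of the ball and is covariant there. Since $W$ is stationary in $\phi$ at $\zeta$, the lagrangians $V$ and $W$ give the same equations for tetrad, connection and matter.

Next use $(e,K)$ as variables in place of $(e,\Gamma)$. By (2.3),

$$W+K\cdot\tau\simeq\Pi\cdot\mathring R+K\cdot(Y+\tau)-\tfrac12K\cdot C^{-1}K+U\,\mathrm{vol}.$$

The field $K$ is auxiliary, with solution $K=C(Y+\tau)$. Substituting it gives (2.7), q.e.d.

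In the language of [1], $\Pi(\zeta)=\partial V/\partial R$ is the rotational momentum. The elimination of auxiliary fields follows Aoki [8], whose construction amounts to $C\propto P_f^{-1}$. Our additional freedom is to let $C$ depend on $\phi$ in any way. Then (2.7) can contain any nondegenerate quadratic form in $Y$.

## Lecture 3: Spin-One Rotons

### 3.1 Einstein–Proca Theory without Multipliers

Take $\phi=B$ in the Lorentz algebra, and let the second coframe be a rotated copy of the first:

$$\Lambda=\exp B,\qquad f=\Lambda e,\qquad\Pi=\Sigma(f).\tag{3.1}$$

Both coframes have the same metric, so $E(f)=E(e)$. Moreover

$$\kappa=-(D\Lambda)\Lambda^{-1}=-\frac{\exp(\operatorname{ad}B)-1}{\operatorname{ad}B}\,DB,\qquad Y=P_f\kappa.$$

For small $B$ the map $DB\mapsto Y$ is therefore an isomorphism. *Every component of $DB$ is a linear function of $Y$.*

Define an ordinary 2-form by

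$$\beta=B\cdot(e\wedge e)\quad\text{for }1^+,\qquad\beta=B\cdot\Sigma(e)\quad\text{for }1^-.$$

Then $d\beta$ is a linear function of $DB$, hence of $Y$. So we may choose

$$C(Y,Y)=P_f^{-1}(Y,Y)-c\,|d\beta|^2\mathrm{vol},\qquad U=-\tfrac12cm^2|\beta|^2.\tag{3.2}$$

The determinant of $C(0)$ is a polynomial in $c$ that is nonzero at $c=0$. Take any $c>0$ that is not a root. For spinless matter, (2.4) and (2.7) give

$$L\simeq E(e)-\tfrac c2\big(|d\beta|^2+m^2|\beta|^2\big)\mathrm{vol}+\mathring L_m.\tag{3.3}$$

The $\beta$-terms arise by eliminating a 1-form $A$ from

$$m\sqrt c\,A\wedge d\beta-\tfrac12m^2\big(|A|^2+c|\beta|^2\big)\mathrm{vol}.$$

Eliminating $\beta$ instead gives the Proca lagrangian $-\frac12(|dA|^2+m^2|A|^2)\mathrm{vol}$.

In the rest frame the particle is carried by $\beta_{ij}$. This is an axial 3-vector for the first choice of $\beta$ and a polar one for the second. This proves (A), q.e.d.

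### 3.2 Lowest Terms, Cauchy Problem, and Energy

The term of $W$ linear in $B$ is $[B,\Sigma(e)]\cdot R=\pm B^{ab}R_{[ab]}\,\mathrm{vol}$, where $R_{ab}$ is the Ricci tensor of $\Gamma$. Eliminating $B$, we find for the $1^\pm$ roton

$$V=\Sigma(e)\cdot R+\tfrac12K\cdot\big(P_e-C(0)^{-1}\big)K\pm\frac{R_{[ab]}R^{[ab]}}{cm^2}\,\mathrm{vol}+\text{cubic and higher terms}.$$

The second term is a multiple of the squared axial torsion for $1^+$, and of the squared vector torsion for $1^-$. Truncated here, $V$ would be a model of the kind found to acquire extra nonlinear modes [5,9]. The higher terms fixed by (2.6) remove them.

The standard properties of Einstein–Proca theory now carry over. Its equations imply $\nabla_aA^a=0$, so in wave gauge they form a quasi-linear wave system on the light cone of $g$. Its energy-momentum tensor obeys the dominant energy condition.

Hence, in vacuum and within the domain of Section 2.3, the Cauchy problem of $V$ is locally well posed and causal [15]. Complete asymptotically flat data have non-negative ADM mass [16].

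### 3.3 What Dirac Spin Requires

With Dirac matter, (2.7) contains the term $(CY)\cdot\tau$. For the choice (3.1), this involves derivatives of $B$ other than $d\beta$, and the constraints of (3.3) are no longer protected.

We will construct a different $\Pi(B)$ for which $DB\mapsto Y$ is again an isomorphism, together with an invertible $C_0(B)$, such that

$$\Pi\cdot\mathring R+\tfrac12C_0(Y,Y)\simeq E(e),\tag{3.4}$$

$$(C_0Y)\cdot(e\wedge e)=d\beta+*d\vartheta.\tag{3.5}$$

Here $\beta(B)=-B\cdot(e\wedge e)+O(B^3)$ is a 2-form and $\vartheta(B)$ is a function. The gradient term will be removed by a chiral rotation.

### 3.4 An Adapted Frame

Identify the Lorentz algebra with $sl(2,\mathbb C)$. Then $X\cdot Y=\nu\operatorname{Re}\operatorname{tr}(X\wedge Y)$ for a real constant $\nu$, and $\star$ is multiplication by $\pm i$. Use the standard basis, with

$$[t_0,t_\pm]=\pm2t_\pm,\quad[t_+,t_-]=t_0,\quad\operatorname{tr}t_0^2=2,\quad\operatorname{tr}t_+t_-=1.$$

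Put $b^2=\frac12\operatorname{tr}B^2$. Where $b\ne0$, choose a gauge with $B=b\,t_0$ and write

$$\omega=\omega_0t_0+\xi_+t_++\xi_-t_-,\qquad\Sigma:=\Sigma(e)=\Sigma_0t_0+\Sigma_+t_++\Sigma_-t_-.$$

Then $DB=db\,t_0-2b\,\xi_+t_++2b\,\xi_-t_-$. Thus $db$ and $\xi_\pm$ are the free components of $DB$.

Let $\mathcal D=d\pm2\omega_0$ on quantities with index $\pm$. The equation $D\Sigma=0$ and the Bianchi identity $[\mathring R,\Sigma]=0$ give

$$\mathcal D\Sigma_\pm=\pm2\xi_\pm\Sigma_0,\qquad d\Sigma_0=\xi_-\Sigma_+-\xi_+\Sigma_-,\qquad\Sigma_+\mathring R_-=\Sigma_-\mathring R_+,\tag{3.6}$$

where $\mathring R_\pm=\mathcal D\xi_\pm$.

In the spinor coframe $\theta^\pm_{A'}$, up to a common constant factor,

$$\Sigma_+=-\theta^+_0\theta^+_1,\qquad\Sigma_-=\theta^-_0\theta^-_1,\qquad\Sigma_0=\tfrac12(\theta^+_0\theta^-_1-\theta^+_1\theta^-_0).$$

Write a 1-form as $\alpha=\alpha^+\theta^++\alpha^-\theta^-$, with the primed index summed. The 3-forms $\eta^+=\theta^+\Sigma_-$ and $\eta^-=-\theta^-\Sigma_+$ are a basis, and

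$$\alpha\Sigma_+=-\alpha^-\eta^-,\qquad\alpha\Sigma_-=\alpha^+\eta^+,\qquad\alpha\Sigma_0=-\tfrac12(\alpha^+\eta^-+\alpha^-\eta^+).\tag{3.7}$$

The Hodge dual $*\alpha$ is a constant multiple of $\alpha^+\eta^--\alpha^-\eta^+$.

### 3.5 Construction of the Momentum

With $\Delta=(1-b^2)(z-3b)$, define $z(b)$ and $w(b)$ by

$$z'=\frac{2(z-2b-bz^2)}{\Delta},\qquad\frac{w'}{w}=\frac{1-2bz-3b^2}{\Delta},\qquad z=4b+O(b^3),\quad w=b+O(b^3).\tag{3.8}$$

To see that these exist, put $z=by$. The first equation becomes

$$b\,y'=G:=\frac{2(y-2-b^2y^2)}{(1-b^2)(y-3)}-y.$$

We have $G(0,4)=0$ and $\partial_yG(0,4)=-3$, so the Briot–Bouquet theorem applies. By uniqueness, $y$ is even and has real Taylor coefficients. The right-hand side of the second equation is then odd and equals $1/b+O(b)$. Hence $w$ is analytic and odd.

Now put

$$v_\pm=(b\pm1)w,\qquad\rho_\pm=1-\frac{(1\mp z)(1\mp b)}{1\mp3b},\qquad h_\pm=\int_0^b\rho_\pm v_\pm'\,db,\qquad h=v_++v_-.$$

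From (3.8) we get $v_\pm'/v_\pm=(1\pm z)(1\mp3b)/\Delta$. It follows that

$$(\rho_\pm-1)v_\pm'=\mp\frac{(1-z^2)(1-b^2)\,w}{\Delta},\qquad\frac{h_\pm'}{v_\pm}=\frac{(1\pm z)(\pm z\mp2b-bz)}{\Delta}.$$

These relations, the definition of $\rho_\pm$, and (3.8) give the three identities we need:

$$h_++h_-=h,\qquad(2v_\mp+v_\pm)\rho_\pm=h\pm zv_\mp,\qquad\frac{h_\pm'}{v_\pm}=\frac z{1-b^2}\pm\frac{z'}2.\tag{3.9}$$

Define

$$\Pi=\Sigma+v_+\Sigma_+t_++v_-\Sigma_-t_-,\qquad\Theta=h_+\Sigma_+\xi_-+h_-\Sigma_-\xi_+.$$

In an arbitrary gauge these read

$$\Pi=\Sigma+\frac w{2b}\Big([B,\Sigma]+\tfrac12[B,[B,\Sigma]]\Big),\tag{3.10}$$

$$\Theta=\frac w{4b}\operatorname{tr}\big([B,\Sigma]\wedge DB\big)+\frac{h_+-h_-}2\;d\,\frac{\operatorname{tr}(B\Sigma)}{2b}.$$

We have $h_-(b)=h_+(-b)$ and $h_+'(0)=0$, so $h_+-h_-$ is odd and $O(b^3)$. Hence $\Pi$ and $\Theta$ are analytic in $B$, including where $b=0$. Identities proved for $b\neq0$ therefore hold everywhere by continuity. Since all Taylor coefficients are real, the construction also respects parity.

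*Proof of (3.4).* By (3.6) and the first identity in (3.9),

$$\operatorname{tr}(\Pi\mathring R)=\operatorname{tr}(\Sigma\mathring R)+d\Theta+N,$$

$$N=-h_+'\,db\,\xi_-\Sigma_+-h_-'\,db\,\xi_+\Sigma_--2h\,\xi_+\xi_-\Sigma_0,\tag{3.11}$$

$$Y=(v_+'db\,\Sigma_++2v_+\xi_+\Sigma_0)\,t_++(v_-\xi_+\Sigma_--v_+\xi_-\Sigma_+)\,t_0+(v_-'db\,\Sigma_--2v_-\xi_-\Sigma_0)\,t_-.\tag{3.12}$$

At $B=0$ the covariant expressions give $Y=-\frac12P_eDB$ and $N=\frac14\operatorname{tr}(\Sigma[DB,DB])$. So for small $B$ the map $DB\mapsto Y$ is invertible, and $N$ is a quadratic form in $Y$. Put

$$C_0(Y,Y)=-2\nu\operatorname{Re}N.$$

Then (3.4) holds. Also $C_0(0)=2P_e^{-1}$, which is invertible.

*Proof of (3.5).* We have $C_0Y=-Z$, where $Z=Z_0t_0+Z_+t_++Z_-t_-$ is defined by $\operatorname{tr}(Z\wedge\delta Y)=\delta N$ at fixed $B$. Vary $db$, $\xi_+$ and $\xi_-$ in turn in (3.11) and (3.12):

$$\begin{aligned}
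v_+'Z_-\Sigma_++v_-'Z_+\Sigma_-&=h_+'\xi_-\Sigma_++h_-'\xi_+\Sigma_-,\\
2v_+Z_-\Sigma_0+2v_-Z_0\Sigma_-&=2h\,\xi_-\Sigma_0-h_-'\,db\,\Sigma_-,\\
2v_-Z_+\Sigma_0+2v_+Z_0\Sigma_+&=2h\,\xi_+\Sigma_0+h_+'\,db\,\Sigma_+.
\end{aligned}$$

By (3.7), the first line gives $Z_-^-=\rho_+\xi_-^-$ and $Z_+^+=\rho_-\xi_+^+$. The $\eta^+$-part of the second line and the $\eta^-$-part of the third give

$$2v_-Z_0^+=(v_+\rho_+-h)\,\xi_-^--h_-'\,db^+,\qquad2v_+Z_0^-=(h-v_-\rho_-)\,\xi_+^++h_+'\,db^-.$$

Insert these into $\operatorname{tr}(Z\wedge\Sigma)=(Z_+^+-Z_0^-)\eta^+-(Z_-^-+Z_0^+)\eta^-$. With the second identity in (3.9),

$$\operatorname{tr}(Z\wedge\Sigma)=-\frac z2\big(\xi_+^+\eta^++\xi_-^-\eta^-\big)-\frac{h_+'}{2v_+}\,db^-\eta^++\frac{h_-'}{2v_-}\,db^+\eta^-.$$

On the other hand, (3.6) and (3.7) give

$$\tfrac12d(z\Sigma_0)=-\frac z2\big(\xi_+^+\eta^++\xi_-^-\eta^-\big)-\frac{z'}4\big(db^-\eta^++db^+\eta^-\big).$$

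Subtracting and using the third identity in (3.9), we obtain

$$\operatorname{tr}(Z\wedge\Sigma)=d\Big(\frac z{4b}\operatorname{tr}(B\Sigma)\Big)+\frac z{2(1-b^2)}\big(db^+\eta^--db^-\eta^+\big).\tag{3.13}$$

Because $z$ is odd, the last term is the Hodge dual of the differential of an analytic function of $b^2$. Also $z/4b=1+O(b^2)$. Finally, $Z\cdot(e\wedge e)=-Z\cdot\star\Sigma$ is a fixed multiple of $\operatorname{Im}\operatorname{tr}(Z\wedge\Sigma)$. The imaginary part of (3.13) is therefore (3.5), q.e.d.

### 3.6 Counting the Degrees of Freedom

Take $\Pi$ from (3.10) and $\beta$ from (3.5). As before, $d\beta$ is linear in $Y$. Put

$$C(Y,Y)=C_0(Y,Y)-c|d\beta|^2\mathrm{vol},\qquad U=-\tfrac12cm^2|\beta|^2,$$

with $c>0$ chosen so that $C(0)$ is invertible. Near zero we may use $\beta$ as the variable in place of $B$. Equations (2.7), (3.4) and (3.5) give

$$L\simeq E(e)+\mathring L_D-\tfrac c2\big(|d\beta|^2+m^2|\beta|^2\big)\mathrm{vol}+j\wedge d\beta-s\wedge*d\vartheta+\tfrac12C(\tau,\tau).$$

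The 1-form $j$ is linear in $s$ and algebraic in $\beta$. At $\beta=0$ it is a nonzero multiple of $s$, because $C(0)$ is invertible and block diagonal. So spin is a source of the roton.

A chiral rotation of the Dirac field by an angle proportional to $\vartheta$ leaves $s$ unchanged and cancels $s\wedge*d\vartheta$. Its only other effect is to make the fermion mass term depend algebraically on $\beta$. Call the resulting Dirac lagrangian $\mathring L_D'$. With an auxiliary 1-form $A$, the theory becomes

$$E(e)+\mathring L_D'+A\wedge d\beta-\Big(\frac1{2c}|A-j|^2+\frac{cm^2}2|\beta|^2\Big)\mathrm{vol}+\tfrac12C(\tau,\tau).\tag{3.14}$$

Derivatives of $A$ and $\beta$ occur only in $A\wedge d\beta$. On a spacelike foliation, this term makes $A_i$ and $\frac12\epsilon^{ijk}\beta_{jk}$ three canonical pairs.

The normal components $A_\perp$ and $\beta_{\perp i}$ have no time derivatives. Their Hessian at the vacuum is $\operatorname{diag}(1/c,\,cm^2,\,cm^2,\,cm^2)$. Near the vacuum they are therefore determined algebraically and impose no further constraint.

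In these variables the added terms are linear in lapse and shift, and they contain no derivative of the tetrad or the spinor. The Einstein–Dirac symplectic structure and the first-class constraints generating the gauge symmetries are thus retained. There are exactly $2+3$ degrees of freedom besides those of the Dirac fields, and the free roton is that of (3.3). This proves (B), q.e.d.

## Lecture 4: Spin-Two Rotons

### 4.1 Even Parity and Dirac Matter

Let $\phi=(X,\chi)$, with $X_{ab}$ a symmetric tensor and $\chi$ a pseudoscalar. For $0<a<1$ put

$$f=(1+X)e,\qquad\Pi=(1-a)\Sigma(e)+a\Sigma(f)+\chi\,e\wedge e.\tag{4.1}$$

Then $Y=aP_f\kappa+d\chi\wedge e\wedge e$. By the Bianchi identity, $\chi$ drops out of $\Pi\cdot\mathring R$.

The axial elements of $\mathcal K$ are $\star(\alpha\wedge e)$, where $(\alpha\wedge e)^{ab}=\alpha^ae^b-\alpha^be^a$. Let $\mathcal Y'\subset\mathcal Y$ be their annihilator. Every element of $\mathcal Y$ is uniquely of the form $Y'+r\wedge e\wedge e$, with $Y'\in\mathcal Y'$ and $r$ a 1-form.

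The key fact is that *$D\Sigma(f)$ lies in $\mathcal Y'$ for every symmetric $X$*. Indeed,

$$\star(\alpha\wedge e)\cdot D\Sigma(f)=-\alpha_a\,e_b\wedge D(f^a\wedge f^b)=\alpha_a\,D(e_b\wedge f^a\wedge f^b)=0,$$

because $e_b\wedge f^b=X_{bc}\,e^b\wedge e^c=0$.

The Einstein term for $f$ therefore fixes $C$ only on $\mathcal Y'$. The Dirac source lies in the complement. We choose $C$ so that the two do not mix:

$$C(Y'+r\wedge e\wedge e,\;Y'+r\wedge e\wedge e)=a^{-1}P_f^{-1}(Y',Y')-\gamma|r|^2\mathrm{vol},\qquad\gamma>0.\tag{4.2}$$

At $X=0$ this form is nondegenerate, since $P_e^{-1}$ is nondegenerate and block diagonal. For the potential take

$$U=\mu\big(\sigma_2(X)+\alpha_3\sigma_3(X)+\alpha_4\sigma_4(X)\big)-\tfrac12\gamma m_0^2\chi^2,\qquad\mu,\;m_0^2>0.$$

Its Hessian at zero is nondegenerate. Equations (2.4) and (2.7) give

$$L\simeq(1-a)E(e)+aE(f)+U\,\mathrm{vol}-\tfrac\gamma2|d\chi+s|^2\mathrm{vol}+\mathring L_D.\tag{4.3}$$

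If $g'$ is the metric of $f$, then $1+X=\sqrt{g^{-1}g'}$. Each $\sigma_n(X)$ is a linear combination of the $\sigma_k(1+X)$. So (4.3) is bigravity, with a flat vacuum and Fierz–Pauli mass $m^2=\mu/[a(1-a)]$.

The Dirac fields and the massive pseudoscalar $\chi$ couple to $g$ and its Levi-Civita connection only. By Section 1.4 there are $2+5+1$ gravitational degrees of freedom. Omitting $\chi$ leaves $2+5$ and a contact interaction $|s|^2$ of the Einstein–Cartan type. This proves (C), q.e.d.

### 4.2 Odd Parity

Now let $\phi=X$ be a symmetric *pseudo*tensor. Put $u=Xe$ and $f_\pm=e\pm u$, so that a reflection exchanges $f_+$ and $f_-$. Choose

$$\Pi=\tfrac12\big(\Sigma(f_+)+\Sigma(f_-)\big)+e\wedge u+u\wedge e.\tag{4.4}$$

The last two terms drop out of $\Pi\cdot\mathring R$ by the Bianchi identity. We have $Y=\ell_X(Du)$, where

$$\ell_X(t)=\star(t\wedge u-u\wedge t)+t\wedge e-e\wedge t$$

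acts on the 24-dimensional space of vector-valued 2-forms $t$.

The map $\ell_0$ is invertible, being the Einstein–Cartan map from torsion to spin up to $\star$. Hence $\ell_X$ is invertible for small $X$.

The connections $\omega+\kappa_\pm$ of $f_\pm$ are determined by $\kappa_\pm\wedge f_\pm=\mp Du$. So both $\kappa_+$ and $\kappa_-$ are linear functions of $Y$, and we may put

$$C(Y,Y)=\tfrac12\sum_\pm\kappa_\pm\cdot P_{f_\pm}\kappa_\pm,\qquad U=m^2\sigma_2(X).\tag{4.5}$$

Both are parity invariant. At $X=0$, $\kappa_+=-\kappa_-$ is an invertible function of $Y$, so $C(0)$ is nondegenerate. In vacuum, (2.4) and (2.7) give

$$L\simeq\tfrac12E(f_+)+\tfrac12E(f_-)+m^2\sigma_2(X)\,\mathrm{vol}.\tag{4.6}$$

We have $f_-=Sf_+$ with the symmetric matrix $S=(1-X)(1+X)^{-1}$. The change of variables $(e,X)\mapsto(f_+,S)$ is invertible near $X=0$.

The potential is proportional to $\epsilon_{abcd}\,u^au^be^ce^d$. Substituting $e=\frac12(f_++f_-)$ and $u=\frac12(f_+-f_-)$ turns it into a linear combination of the $\sigma_n(S)$ times the volume form of $f_+$. Thus (4.6) is bigravity.

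Its massless field is the metric perturbation of $e$. Its massive field is the pseudotensor $X$, with mass $m$, so the roton is $2^-$. This proves (D), q.e.d.

### 4.3 Spin Two and Spin One Together

Drop $\chi$ from (4.1) and let $X$ be an arbitrary matrix. Its 16 components are equivalent to the metric $g'$ of $f$ and the 2-form $\beta=e_a\wedge f^a$. (A kinetic term for such a 2-form was considered in [17].)

Since $d\beta=e_a\wedge\kappa^a{}_b\wedge f^b$ is linear in $Y$, we may take

$$C(Y,Y)=a^{-1}P_f^{-1}(Y,Y)-c|d\beta|^2\mathrm{vol},\qquad U=\mu\,\sigma_2\big(\sqrt{g^{-1}g'}-1\big)-\tfrac12cm^2|\beta|^2.$$

For all but finitely many $c>0$, the conditions of Section 2.3 hold. With spinless matter, (2.7) is then bigravity with a massive 2-form coupled to $g$. So $2^+$ and $1^+$ can also propagate together.

### 4.4 The Consistent Rotons Summarized

| Rotons | Momentum | Equivalent theory | Degrees of freedom | Matter covered |
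|---|---|---|---|---|
| $1^+$ or $1^-$ | (3.1) | Einstein–Proca | $2+3$ | spinless |
| $1^+$ | (3.10) | (3.14) | $2+3$ | spinless, Dirac |
| $2^+$, optionally with $0^-$ | (4.1) | bigravity (4.3) | $2+5\,(+1)$ | spinless, Dirac |
| $2^-$ | (4.4) | bigravity (4.6) | $2+5$ | none |
| $2^+$ and $1^+$ | Section 4.3 | bigravity with Proca field | $2+5+3$ | spinless |

These results have the following limits.

- They are classical and hold on a neighborhood of the vacuum. The couplings are tuned, and we claim nothing about radiative corrections.
- Well-posedness, causality and positive mass are asserted only for the first row.
- We have not coupled Dirac fields consistently to the $1^-$ roton.
- In the $2^-$ theory, matter would couple to the composite coframe $\frac12(f_++f_-)$, a coupling studied in [18]. The result quoted in Section 1.4 does not cover it.

## Literature

[1] F. W. Hehl, Four Lectures on Poincaré Gauge Field Theory, in *Cosmology and Gravitation*, P. G. Bergmann and V. De Sabbata, eds. (1980); arXiv:2303.05366.

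[2] E. Sezgin and P. van Nieuwenhuizen, *Phys. Rev.* D21:3269 (1980); E. Sezgin, *Phys. Rev.* D24:1677 (1981).

[3] K. Hayashi and T. Shirafuji, *Prog. Theor. Phys.* 64:2222 (1980).

[4] H.-J. Yo and J. M. Nester, *Int. J. Mod. Phys.* D8:459 (1999).

[5] H.-J. Yo and J. M. Nester, *Int. J. Mod. Phys.* D11:747 (2002).

[6] J. Beltrán Jiménez and F. J. Maldonado Torralba, arXiv:1910.07506.

[7] T. Damour and T. Jain, arXiv:2501.13077.

[8] K. Aoki, arXiv:2009.11739.

[9] W. Barker and S. Zell, arXiv:2306.14953.

[10] S. Bahamonde and J. Gigante Valcarcel, arXiv:2402.08937.

[11] C. de Rham, G. Gabadadze and A. J. Tolley, *Phys. Rev. Lett.* 106:231101 (2011).

[12] S. F. Hassan and R. A. Rosen, *JHEP* 02:126 (2012) and 04:123 (2012).

[13] K. Hinterbichler and R. A. Rosen, arXiv:1203.5783; S. F. Hassan, A. Schmidt-May and M. von Strauss, arXiv:1208.1515.

[14] E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley, New York (1976), Ch. 11.

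[15] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press (2009).

[16] R. Schoen and S.-T. Yau, *Commun. Math. Phys.* 79:231 (1981); E. Witten, *Commun. Math. Phys.* 80:381 (1981).

[17] C. Markou, F. J. Rudolph and A. Schmidt-May, arXiv:1811.12419.

[18] C. de Rham, L. Heisenberg and R. H. Ribeiro, arXiv:1408.1678.
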